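\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern,microtype}
\usepackage{amssymb}
\usepackage[margin=2.6cm]{geometry}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\eps}{\varepsilon}

\title[Dropping Bodies of Arbitrary Masses]{Dropping Bodies of Arbitrary Masses:\\Side Ordering and the First Syzygy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setlength{\parindent}{0pt}
\setlength{\parskip}{3pt}

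\begin{abstract}
\textsc{Link}, \textsc{Osburg}, \textsc{Scholz} and \textsc{Quaschner} showed that three equal masses, dropped from a scalene triangle in the potential $r^{-\alpha}$ with $0<\alpha<2$, keep the ordering of their mutual distances up to a collision-free first syzygy. We settle the case of arbitrary masses and arbitrary exponents. The same conclusion holds for all triangles with a given ordering if and only if $-2<\alpha\le2$ and a heaviest body lies opposite the side of middle length. For all other masses we list the orderings and the syzygy types that can be reached. In particular, the middle body of the first syzygy is the body at the largest initial angle or a strictly lighter one. For Newtonian gravity every entry of these lists occurs. For general force laws, the bound $\alpha\le2$ is replaced by a necessary and sufficient integral condition. Finally, for $n\ge4$ bodies in $\R^{n-1}$ no ordering of the distances is preserved, whatever the masses. The main tool is a cooperative linear system for the side differences and the rotations of the sides.
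\end{abstract}

\maketitle

\section{Introduction}

\subsection{$n$-body problem}
Consider point masses $m_1,\dots,m_n>0$ at positions $q_i\in\R^d$, with total mass $M$ and mutual distances $r_{ij}=|q_j-q_i|$. They move according to
\begin{equation}\label{eq:motion}
\ddot q_i=\sum_{\ell\ne i}m_\ell\,\varphi(r_{i\ell})\,(q_\ell-q_i),\qquad 1\le i\le n,
\end{equation}
where $\varphi\in C^1\bigl((0,\infty),(0,\infty)\bigr)$ is called the \emph{force law}. The \emph{$\alpha$-potential} is the case
\[
\varphi(r)=r^{-\alpha-2},\qquad\alpha\in\R,
\]
and $\alpha=1$ is Newtonian gravity. This force law is strictly decreasing exactly for $\alpha>-2$.

The size of the pair potential at small distances is measured by the nonincreasing function
\[
\Psi(r):=1+\int_{\min\{r,1\}}^1x\varphi(x)\dd x .
\]
Whether collisions can occur will depend on the condition
\begin{equation}\label{eq:R}\tag{R}
\int_0^1\frac{\mathrm dr}{r^2\sqrt{\Psi(r)}}=\infty .
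\end{equation}
The $\alpha$-potential satisfies \eqref{eq:R} if and only if $\alpha\le2$.

\subsection{Main results}
By a \emph{brake orbit} we mean a solution with $\dot q(0)=0$. Except in Theorem~\ref{thm:more}, we take $n=3$, $d=2$ and a noncollinear initial triangle. Let $[0,T_*)$ be the maximal interval on which the solution exists and is noncollinear. The time $T_*$ is finite. At $T_*$ there is either a collision or a \emph{regular syzygy}, that is, a collinear configuration of three distinct points (Section~\ref{sc:prelim}). We write $a_i$ for the length of the side opposite body~$i$, and we label a scalene initial triangle so that
\begin{equation}\label{eq:initial}
a_1(0)>a_2(0)>a_3(0).
\end{equation}

\textsc{Link}, \textsc{Osburg}, \textsc{Scholz} and \textsc{Quaschner} \cite[Theorem~1.2]{LOSQ} proved that, for equal masses and $0<\alpha<2$, the time $T_*$ is a regular syzygy and the inequalities \eqref{eq:initial} persist on $[0,T_*]$. They left open the cases of unequal masses, of exponents $\alpha>2$ and of more bodies, as well as a collision criterion for general forces. We treat these four questions.

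We say that a triangle has the \emph{ordering} $(i,j,k)$ if $a_i>a_j>a_k$. The first theorem determines the orderings that can follow \eqref{eq:initial}.

\begin{theorem}\label{thm:ordering}
Let $\varphi$ be strictly decreasing and let $m_1,m_2,m_3>0$ be arbitrary.
\begin{enumerate}
\item On $[0,T_*)$, a brake orbit with \eqref{eq:initial} can take only the following orderings, each only under the stated condition:
\begin{equation}\label{eq:table}
\begin{array}{c|c|c|c|c}
(1,2,3)&(2,1,3)&(1,3,2)&(2,3,1)&(3,1,2)\\\hline
\text{all masses}&m_1>m_2&m_3>m_2&m_3>m_1>m_2&m_1>m_3>m_2
\end{array}
\end{equation}
\item If $m_2\ge\max\{m_1,m_3\}$, every such orbit satisfies $a_1>a_2>a_3$ on $[0,T_*)$, and also at $T_*$ if this is a regular syzygy.
\item Each of the orderings $(2,1,3)$ and $(1,3,2)$ is taken by some such orbit whenever its condition holds. For the $\alpha$-potential with $\alpha>0$, the same is true of $(2,3,1)$ and $(3,1,2)$.
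\end{enumerate}
\end{theorem}

The second theorem describes what happens at $T_*$.

\begin{theorem}\label{thm:syzygy}
Let $\varphi$ be strictly decreasing and satisfy \eqref{eq:R}. Let the masses be arbitrary, and consider the brake orbits with \eqref{eq:initial}.
\begin{enumerate}
\item At $T_*$ only the following can occur:
\begin{itemize}
\item a regular syzygy with body $1$ in the middle;
\item if $m_1>m_2$, a regular syzygy with body $2$ in the middle, or a binary collision of bodies $1$ and $2$;
\item if $m_1>m_3>m_2$, a regular syzygy with body $3$ in the middle, or a binary collision of bodies $1$ and $3$.
\end{itemize}
\item If
\begin{equation}\label{eq:criterion}
a_1(0)^2-a_2(0)^2\ge\frac{m_1-m_2}{m_1+m_2}\,a_3(0)^2,
\end{equation}
then $T_*$ is a regular syzygy with body $1$ in the middle, and $a_1>\max\{a_2,a_3\}$ on $[0,T_*]$.
\item If $m_1>m_2$, some of these orbits have middle body $2$, and some have a binary collision at $T_*$. If $m_1>m_3>m_2$, then for the $\alpha$-potential with $0<\alpha\le2$ some have middle body $3$.
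\end{enumerate}
\end{theorem}

Condition \eqref{eq:criterion} holds for all triangles if $m_1\le m_2$. It holds for all masses if the initial triangle is right or obtuse. The third theorem shows that the hypotheses on the force law are needed.

\begin{theorem}\label{thm:forces}
Let the masses be arbitrary.
\begin{enumerate}
\item If $\varphi$ is strictly decreasing and \eqref{eq:R} fails, then a nonempty open set of initial triangles with \eqref{eq:initial} and \eqref{eq:criterion} leads to a binary collision at $T_*$.
\item If $\varphi$ is strictly increasing, then every brake orbit with \eqref{eq:initial} has $a_1<a_2$ or $a_2<a_3$ at some time before $T_*$.
\end{enumerate}
\end{theorem}

Together these results give the exact range of validity of the ordering theorem of \cite{LOSQ}.

\begin{corollary}\label{cor:exact}
For the $\alpha$-potential with $\alpha\in\R$, the following are equivalent.
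\begin{enumerate}
\item For every brake orbit with \eqref{eq:initial}, the time $T_*$ is a regular syzygy and $a_1>a_2>a_3$ on $[0,T_*]$.
\item $-2<\alpha\le2$ and $m_2\ge\max\{m_1,m_3\}$.
\end{enumerate}
\end{corollary}

For $n$ bodies in $\R^{n-1}$, the role of the first syzygy is played by the first degeneration of the simplex that they span. The last theorem says that preservation of an ordering is special to three bodies.

\begin{theorem}\label{thm:more}
Let $n\ge4$, let $\varphi$ be strictly decreasing, and let the masses be arbitrary. For every strict ordering of the $\binom n2$ mutual distances, there is a nondegenerate simplex in $\R^{n-1}$ with this ordering whose brake orbit reverses the order of two distances before the simplex degenerates.
\end{theorem}

\subsection{Related Research and Literature}
\textsc{Montgomery} \cite{Mon07} showed that the homothetic \textsc{Lagrange} solution is the only Newtonian three-body motion of negative energy and zero angular momentum without a syzygy, where binary collisions count as syzygies. For $\alpha=1$, the absence of triple collisions in Theorem~\ref{thm:syzygy} is therefore due to him. \textsc{Fujiwara}, \textsc{Fukuda}, \textsc{Kameyama}, \textsc{Ozaki} and \textsc{Yamada} \cite{FFKOY} proved that, for $\alpha>-2$, bounded motions of zero angular momentum have infinitely many syzygies or collide.

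\textsc{Moeckel}, \textsc{Montgomery} and \textsc{Venturelli} \cite{MMV} studied the map from a brake configuration to its first syzygy. They proved side inequalities for \textsc{Jacobi}--\textsc{Maupertuis} minimizers when two or three masses are equal, and they conjectured that all equal-mass brake orbits preserve their side ordering. Numerical work on syzygy types and collision curves in the equal-mass free-fall problem is discussed in \cite{HHDT}.

The closest work is \cite{LOSQ}, where this conjecture is proved. The idea of coupling each side difference to the rotation of the third side through a torque equation comes from there. For equal masses, the outlook of \cite{LOSQ} also sketches the range $-2<\alpha\le0$, solves the case $\alpha=-2$, and anticipates a failure for $\alpha<-2$. It notes that the ordering on $[0,T_*)$ only needs $\varphi$ to be strictly decreasing, and it reports a separate treatment of $\alpha=2$ in a Lean formalization.

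Our coefficients $\gamma_i$ are coordinates for the symmetric \textsc{Riccati} matrix used in \cite{LOSQ}, following \textsc{Tsygvintsev} \cite{Tsy24}. Differential equations for the squared distances go back to \textsc{Lagrange}; see \cite{AC}. For equal masses, \textsc{Tsygvintsev} \cite{Tsy26} recently used a system close to that of Proposition~\ref{prop:evolution} to study motions with nonzero angular momentum.

With unequal masses the three feedback loops of \cite{LOSQ} are no longer independent. Our main observation is that the coupling terms have a sign, which forces every change in the pattern of rotations to move a heavier body into the middle position. To exclude collisions we use that the angles of a triangle are bounded, instead of a centrifugal barrier.

\subsection{Structure}
Section~\ref{sc:prelim} fixes the notation and derives the evolution equations. Theorem~\ref{thm:ordering} is proved in Section~\ref{sc:ordering} and Theorem~\ref{thm:syzygy} in Section~\ref{sc:syzygy}. Section~\ref{sc:forces} contains the proofs of Theorem~\ref{thm:forces} and Corollary~\ref{cor:exact}. Section~\ref{sc:more}, on Theorem~\ref{thm:more}, can be read independently. Section~\ref{sc:outlook} gives an example and some remaining questions.

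\section{Preliminaries}\label{sc:prelim}

In this section $\varphi$ is any force law, and $q$ is a three-body brake orbit with any noncollinear initial triangle. The letters $c$ and $C$ denote positive constants that do not depend on time.

\subsection{Conserved quantities and the endpoint $T_*$}
The linear and angular momenta of a brake orbit vanish, and we put the center of mass at the origin. Let $a_{\min}$ be the shortest side. Conservation of energy gives
\begin{equation}\label{eq:energy}
\frac12\sum_im_i|\dot q_i|^2=\sum_{i<j}m_im_j\int_{r_{ij}(t)}^{r_{ij}(0)}x\varphi(x)\dd x\le C\,\Psi(a_{\min}).
\end{equation}
The moment of inertia is $I_m=\sum_im_i|q_i|^2=M^{-1}\sum_{i<j}m_im_jr_{ij}^2$. We use one result from the literature.

\begin{proposition}[{\cite[Theorem~1.1]{LOSQ}}]\label{prop:inertia}
For all masses and every force law, $T_*<\infty$ and $\dot I_m<0$ on $(0,T_*)$.
\end{proposition}

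In particular the positions are bounded on $[0,T_*)$.

\begin{lemma}\label{lem:alternatives}
Exactly one of the following holds as $t\to T_*$: the solution extends through a regular syzygy at $T_*$; one side tends to $0$ while the other two stay bounded below (binary collision); all sides tend to $0$ (triple collision).
\end{lemma}

\begin{proof}
Suppose $\limsup a_{\min}>0$. By \eqref{eq:energy}, the solution lies in a compact part of the collision-free phase space along a sequence of times tending to $T_*$. It therefore extends beyond $T_*$, and $q(T_*)$ is collinear by maximality.

Now suppose $a_{\min}\to0$. If $I_m\to0$, all sides tend to $0$. Otherwise the triangle inequality bounds the two longer sides from below near $T_*$, and so the index of the shortest side is eventually constant.
\end{proof}

\subsection{Triangle geometry and velocities}
From now on $(i,j,k)$ is a permutation of $(1,2,3)$. Let $\theta_i\in(0,\pi)$ be the interior angle at body $i$, and let
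\[
B:=\det(q_2-q_1,q_3-q_1).
\]
After a reflection we may assume $B=a_ja_k\sin\theta_i>0$ on $[0,T_*)$. For cyclic $(i,j,k)$ we put $r_i:=q_k-q_j$ and $K_i:=\det(r_i,\dot r_i)$. The side $r_i$ turns with angular velocity $K_i/a_i^2$.

\begin{lemma}[Velocity coefficients]\label{lem:gamma}
There are unique continuous functions $\gamma_1,\gamma_2,\gamma_3$ on $[0,T_*)$ such that
\begin{equation}\label{eq:gamma}
\dot q_i=m_j\gamma_k(q_j-q_i)+m_k\gamma_j(q_k-q_i)\qquad(i=1,2,3).
\end{equation}
If $T_*$ is a regular syzygy, the products $B\gamma_i$ are bounded.
\end{lemma}

\begin{proof}
At a noncollinear configuration, the velocities with zero linear and angular momentum form a space of dimension three. The right-hand side of \eqref{eq:gamma} defines a linear map from $\R^3$ into this space. It is injective, because $q_j-q_i$ and $q_k-q_i$ are independent, and hence it is bijective. The remaining claims follow from $m_jB\gamma_k=\pm\det(\dot q_i,q_k-q_i)$.
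\end{proof}

\begin{definition}\label{def:fw}
The \emph{side differences} and the \emph{rotation variables} are
\[
f_{ij}:=a_i^2-a_j^2,\qquad w_{ij}:=B(\gamma_j-\gamma_i).
\]
\end{definition}

Both families are antisymmetric, and $f_{ik}=f_{ij}+f_{jk}$ and $w_{ik}=w_{ij}+w_{jk}$. All $w_{ij}$ vanish at $t=0$.

\subsection{Evolution equations}

\begin{proposition}\label{prop:evolution}
For cyclic $(i,j,k)$ we have $K_i=-m_iw_{jk}$. For every permutation $(i,j,k)$,
\begin{align}
\dot w_{ij}&=B\bigl(\varphi(a_j)-\varphi(a_i)\bigr),\label{eq:w}\\
\dot\theta_i&=\frac{m_kw_{ij}}{a_k^2}+\frac{m_jw_{ik}}{a_j^2},\label{eq:theta}\\
B\bigl(\dot f_{ij}-\lambda_{ij}f_{ij}\bigr)&=(2m_ka_j^2+m_ia_k^2)\,w_{ij}+(m_j-m_i)\,a_k^2\,w_{ik},\label{eq:f}
\end{align}
where $\lambda_{ij}:=-(m_j+2m_k)\gamma_i-m_i\gamma_j-(m_i+m_j)\gamma_k$.
\end{proposition}

\begin{proof}
Let $(i,j,k)$ be cyclic. By \eqref{eq:gamma},
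\begin{equation}\label{eq:rdot}
\dot r_i=-(m_j+m_k)\gamma_ir_i+m_i\gamma_j(q_i-q_k)-m_i\gamma_k(q_i-q_j).
\end{equation}
Since $\det(r_i,q_i-q_k)=\det(r_i,q_i-q_j)=B$, we get $K_i=m_iB(\gamma_j-\gamma_k)=-m_iw_{jk}$.

By \eqref{eq:motion}, the acceleration $\ddot r_i$ is given by the right-hand side of \eqref{eq:rdot} with $\varphi(a_\ell)$ in place of $\gamma_\ell$. Hence $\dot K_i=m_iB(\varphi(a_j)-\varphi(a_k))$, which proves \eqref{eq:w}.

The angle $\theta_i$ leads from $r_k$ to $-r_j$. Thus $\dot\theta_i=K_j/a_j^2-K_k/a_k^2$. This is \eqref{eq:theta}, which is symmetric in $j$ and $k$.

Taking the scalar product of \eqref{eq:rdot} with $2r_i$ gives
\[
\frac{\mathrm d}{\mathrm dt}a_i^2=-2(m_j+m_k)\gamma_ia_i^2-m_i\gamma_j(a_i^2+a_j^2-a_k^2)-m_i\gamma_k(a_i^2+a_k^2-a_j^2).
\]
This formula is also symmetric in $j$ and $k$, so it holds for every permutation. Subtract the same formula with $i$ and $j$ interchanged, and substitute $a_i^2=a_j^2+f_{ij}$. The result is
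\[
\dot f_{ij}=\lambda_{ij}f_{ij}+2m_k(\gamma_j-\gamma_i)a_j^2+\bigl(m_i(\gamma_j-\gamma_i)+(m_j-m_i)(\gamma_k-\gamma_i)\bigr)a_k^2 .
\]
Multiplication by $B$ gives \eqref{eq:f}.
\end{proof}

\subsection{Jacobi coordinates}
Put $m_{12}:=m_1+m_2$, $\mu:=m_1m_2/m_{12}$ and $\nu:=m_3m_{12}/M$, and let
\[
z:=q_3-\frac{m_1q_1+m_2q_2}{m_{12}},\qquad\delta_{ij}:=\frac{m_i-m_j}{m_i+m_j}.
\]
We denote by $\chi\in(0,\pi)$ the angle from $r_3=q_2-q_1$ to $z$.

\begin{lemma}\label{lem:jacobi}
On $[0,T_*)$,
\[
B=a_3|z|\sin\chi,\qquad f_{12}=\delta_{12}a_3^2-2a_3|z|\cos\chi,\qquad
\dot\chi=m_3w_{12}\Bigl(\frac1{a_3^2}+\frac{\mu}{\nu|z|^2}\Bigr).
\]
\end{lemma}

\begin{proof}
The first two identities follow from $q_3-q_1=z+\frac{m_2}{m_{12}}r_3$ and $q_3-q_2=z-\frac{m_1}{m_{12}}r_3$. The angular momentum is $\mu K_3+\nu\det(z,\dot z)=0$. Inserting this and $K_3=-m_3w_{12}$ into $\dot\chi=\det(z,\dot z)/|z|^2-K_3/a_3^2$ gives the third.
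\end{proof}

\section{Proof of Theorem \ref{thm:ordering}}\label{sc:ordering}

In this section $\varphi$ is strictly decreasing. By \eqref{eq:w}, the derivative $\dot w_{ij}$ then has the sign of $f_{ij}$.

We follow the signs of the rotation variables rather than those of the side differences. Section~\ref{ss:comparison} shows that certain sign changes are impossible. Section~\ref{ss:phases} deduces that $[0,T_*)$ splits into at most three intervals on which these signs are fixed. The endpoint is treated in Section~\ref{ss:endpoint}, and the examples are built in Section~\ref{ss:realization}.

\subsection{A comparison lemma}\label{ss:comparison}

\begin{lemma}\label{lem:comparison}
Let $[t_0,t_1]\subset[0,T_*)$ and $\sigma\in\{1,-1\}$. Suppose that
\[
\sigma f_{ij}(t_0)\ge0,\qquad\sigma w_{ij}(t_0)\ge0,\qquad\sigma(m_j-m_i)w_{ik}\ge0\ \text{ on }[t_0,t_1].
\]
Then $\sigma f_{ij}\ge0$ and $\sigma w_{ij}\ge0$ on $[t_0,t_1]$. Both inequalities are strict on $(t_0,t_1]$ if $f_{ij}(t_0)\ne0$, or if $(m_j-m_i)w_{ik}$ has no zero in $(t_0,t_1]$.
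\end{lemma}

\begin{proof}
Since $\varphi$ is $C^1$ and decreasing, \eqref{eq:w} can be written as $\dot w_{ij}=gf_{ij}$ with a continuous function $g\ge0$. Put
\[
x:=\sigma f_{ij}\exp\Bigl(-\int_{t_0}^t\lambda_{ij}\Bigr),\qquad y:=\sigma w_{ij}.
\]
By \eqref{eq:f},
\[
\dot x=g_1y+g_2\,\sigma(m_j-m_i)w_{ik},\qquad\dot y=g_3x,
\]
with continuous $g_1,g_2>0$ and $g_3\ge0$. This is a linear system for $(x,y)$ whose coefficients, inhomogeneity and initial values are nonnegative. Its \textsc{Picard} iterates are nonnegative, and hence so are $x$ and $y$.

Under either additional hypothesis, the first equation gives $x>0$ on $(t_0,t_1]$. Then $\dot y>0$ there by \eqref{eq:w}.
\end{proof}

Applying the lemma with $t_0=0$ gives the following fact.
\begin{equation}\label{eq:twoequal}
\text{If $m_i=m_j$ and $f_{ij}(0)\ne0$, then $f_{ij}$ has no zero in $[0,T_*)$.}
\end{equation}

\subsection{Phases and exchanges}\label{ss:phases}

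\begin{definition}\label{def:phase}
The orbit is \emph{aligned of type $(i,j,k)$} at a time $t_0\in[0,T_*)$ if
\[
f_{ij},\ f_{jk},\ w_{ij},\ w_{jk}\ge0\quad\text{and}\quad f_{ik}>0\qquad\text{at }t_0.
\]
It is \emph{strictly aligned} if all these inequalities are strict. The \emph{phase} that starts at such a time $t_0$ is the largest interval $J\subset[t_0,T_*)$ containing $t_0$ on which $w_{ij}\ge0$ and $w_{jk}\ge0$. Its type is $(i,j,k)$. We call it a \emph{last phase} if $J=[t_0,T_*)$. Otherwise $J=[t_0,\tau]$ with $t_0\le\tau<T_*$.
\end{definition}

\begin{definition}\label{def:exchange}
The \emph{admissible exchanges} are
\[
(i,j,k)\to(j,i,k)\quad\text{if }m_i>m_j,\qquad\qquad(i,j,k)\to(i,k,j)\quad\text{if }m_k>m_j.
\]
\end{definition}

An admissible exchange strictly increases the mass belonging to the middle index, so at most two can be performed in succession. The triples that can be reached from $(1,2,3)$ by at most two admissible exchanges are exactly those of \eqref{eq:table}.

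\begin{proposition}\label{prop:phase}
Let the initial triangle be scalene, and let $J$ be a phase of type $(i,j,k)$ starting at $t_0$.
\begin{enumerate}
\item On $J$ we have $f_{ik}>0$, and $w_{ik}$ is strictly increasing.
\item If $m_i\le m_j$, then $f_{ij},w_{ij}>0$ on $J\setminus\{t_0\}$. If $m_k\le m_j$, then $f_{jk},w_{jk}>0$ on $J\setminus\{t_0\}$.
\item If $J=[t_0,\tau]$, then at $\tau$ the orbit is aligned of a type that arises from $(i,j,k)$ by an admissible exchange.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Write \eqref{eq:f} for the permutation $(i,k,j)$ and use $w_{ik}=w_{ij}+w_{jk}$. On $J$ this gives
\[
B\bigl(\dot f_{ik}-\lambda_{ik}f_{ik}\bigr)=2m_ja_k^2w_{ik}+a_j^2\bigl(m_kw_{ij}+m_iw_{jk}\bigr)\ge0 .
\]
Hence $f_{ik}$ stays positive, and $\dot w_{ik}>0$ by \eqref{eq:w}.

(2) By (1), $w_{ik}>0$ on $J\setminus\{t_0\}$. If $m_i\le m_j$, apply Lemma~\ref{lem:comparison} to $(i,j,k)$ with $\sigma=1$. If $m_k\le m_j$, apply it to $(k,j,i)$ with $\sigma=-1$. When the two masses differ, the second condition for strictness holds. When they are equal, the first holds by \eqref{eq:twoequal}.

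(3) By (1) and continuity, $f_{ik}>0$ on $[t_0,\tau+\eta]$ for some $\eta>0$. Hence $w_{ik}\ge0$ on this interval. By the maximality of $J$, one of $w_{ij}$ and $w_{jk}$ takes negative values arbitrarily close to $\tau$ on the right.

Suppose that $w_{ij}$ does. Then $m_i>m_j$, since otherwise Lemma~\ref{lem:comparison} would give $w_{ij}\ge0$ on $[t_0,\tau+\eta]$. Moreover $w_{ij}(\tau)=0$ and $\dot w_{ij}(\tau)\le0$, so $f_{ij}(\tau)\le0$. At time $\tau$ we therefore have
\[
f_{ji}\ge0,\qquad f_{ik}>0,\qquad w_{ji}=0,\qquad w_{ik}\ge0,
\]
and the orbit is aligned of type $(j,i,k)$.

If $w_{jk}$ takes the negative values, the same argument gives $m_k>m_j$, $f_{kj}(\tau)\ge0$ and $w_{kj}(\tau)=0$. The orbit is then aligned of type $(i,k,j)$.
\end{proof}

\begin{corollary}\label{cor:phases}
Let the initial triangle be scalene, and let the orbit be aligned at $t_0$. Then $[t_0,T_*)$ is the union of at most three consecutive phases, and the type of each arises from that of its predecessor by an admissible exchange. Under \eqref{eq:initial} this applies with $t_0=0$ and first type $(1,2,3)$, and all the types appear in \eqref{eq:table}.
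\end{corollary}

\begin{proof}
Iterate Proposition~\ref{prop:phase}(3).
\end{proof}

\begin{remark}
Two successive admissible exchanges involve different pairs of indices. Since $K_i=-m_iw_{jk}$, each side reverses its sense of rotation at most once before $T_*$, and at least one side never does.
\end{remark}

\subsection{The ordering at $T_*$}\label{ss:endpoint}

\begin{lemma}\label{lem:endpoint}
Suppose that $m_3\le m_2$, that $a_1>a_2>a_3$ on $[0,T_*)$, and that $T_*$ is a regular syzygy. Then $a_1>a_2>a_3$ at $T_*$.
\end{lemma}

\begin{proof}
At $T_*$ the weak inequalities hold, so $a_1=a_2+a_3>a_2$. Equation \eqref{eq:f} for $(3,2,1)$ reads
\[
B\dot f_{23}-B\lambda_{32}f_{23}=(2m_1a_2^2+m_3a_1^2)\,w_{23}+(m_2-m_3)\,a_1^2\,w_{13}.
\]
The functions $w_{23}$ and $w_{13}$ are positive and increasing on $(0,T_*)$. Thus the right-hand side has a positive lower bound near $T_*$. If $f_{23}(T_*)=0$, the left-hand side would tend to $0$, because $B\to0$ and $B\lambda_{32}$ is bounded by Lemma~\ref{lem:gamma}.
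\end{proof}

\subsection{Realization of the exchanges}\label{ss:realization}

\begin{lemma}[One exchange]\label{lem:one}
If $m_1>m_2$, some brake orbit with \eqref{eq:initial} is strictly aligned of type $(2,1,3)$ at some time. If $m_3>m_2$, the same holds for the type $(1,3,2)$.
\end{lemma}

\begin{proof}
Let $m_1>m_2$ and start from an isosceles triangle with $a_1=a_2>a_3$. By \eqref{eq:w} and \eqref{eq:f},
\[
\dot f_{12}(t)=(m_2-m_1)\,a_3^2\bigl(\varphi(a_3)-\varphi(a_1)\bigr)\,t+o(t),
\]
where the lengths are evaluated at $0$. For small $t>0$ we thus have $f_{21},f_{13}>0$, and then $w_{21},w_{13}>0$ by \eqref{eq:w}. At a fixed time these inequalities persist under small changes of the initial triangle. Such a change can be chosen so that \eqref{eq:initial} holds.

If $m_3>m_2$, start from $a_1>a_2=a_3$. Then $\dot f_{23}(t)=(m_3-m_2)a_1^2(\varphi(a_1)-\varphi(a_2))t+o(t)$, and we conclude in the same way.
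\end{proof}

Two exchanges take place near the homothetic \textsc{Lagrange} solution. The linearization along this solution is classical \cite{Sie}. What we need is the position of its eigendirections relative to the isosceles triangles.

\begin{lemma}[Two exchanges]\label{lem:two}
Consider the $\alpha$-potential with $\alpha>0$. Let $m_2<\min\{m_1,m_3\}$, and let $(i,j,k)$ satisfy $m_j>\max\{m_i,m_k\}$. Then some brake orbit with \eqref{eq:initial} is strictly aligned of type $(i,j,k)$ at some time.
\end{lemma}

\begin{proof}
Consider the initial triangles $a_\ell(0)^2=1+\eta\xi_\ell$, where $\xi\in\R^3$ will be chosen below. For $\eta=0$ the triangle stays equilateral. Its side $\rho$ satisfies $\dot\rho^2=\frac{2M}\alpha(\rho^{-\alpha}-1)$ and reaches $0$ at a finite time $T_L$. Along this solution all side differences and rotation variables vanish, $B=\frac{\sqrt3}2\rho^2$, and $\lambda_{uv}=2\dot\rho/\rho$ for all $u\ne v$. Put
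\[
X_{uv}:=\rho^{-2}\,\partial_\eta f_{uv}\big|_{\eta=0},\qquad W_{uv}:=\tfrac2{\sqrt3}\,\partial_\eta w_{uv}\big|_{\eta=0}.
\]
Both $X$ and $W$ take values in the plane $V$ of arrays of the form $(y_u-y_v)_{u,v}$ with $y\in\R^3$. We have $W(0)=0$, and $X(0)\in V$ can be prescribed through $\xi$. Linearizing \eqref{eq:f} and \eqref{eq:w} gives
\[
\rho^2\dot X=AW,\qquad\dot W=\kappa\rho^{-\alpha}X,\qquad\kappa:=\tfrac{\alpha+2}2,
\]
where $A\colon V\to V$ is defined by $(AW)_{uv}=(2m_\ell+m_u)W_{uv}+(m_v-m_u)W_{u\ell}$ for $\{u,v,\ell\}=\{1,2,3\}$.

In the coordinates $(W_{21},W_{23})$ and $(W_{ij},W_{jk})$, respectively, $A$ has the matrices
\[
\begin{pmatrix}2m_3+m_2&m_1-m_2\\m_3-m_2&2m_1+m_2\end{pmatrix}
\qquad\text{and}\qquad
\begin{pmatrix}2m_k+m_j&m_j-m_i\\m_j-m_k&2m_i+m_j\end{pmatrix}.
\]
All entries are positive, and $\det A=3(m_1m_2+m_2m_3+m_3m_1)>0$. Hence $A$ has eigenvalues $\omega_+>\omega_->0$. For a positive $2\times2$ matrix, the two coordinates of an eigenvector have equal signs for the larger eigenvalue and opposite signs for the smaller one. We can therefore choose eigenvectors $v^\pm$ with
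\[
v^-_{12},\ v^-_{23}>0\qquad\text{and}\qquad v^+_{ij},\ v^+_{jk}>0 .
\]
Take $X(0)=v^-+\eps v^+$, with $\eps>0$ so small that $X_{12}(0),X_{23}(0)>0$. Then \eqref{eq:initial} holds for small $\eta>0$, and
\[
X=x_-v^-+\eps x_+v^+,\qquad W=\rho^2\Bigl(\frac{\dot x_-}{\omega_-}v^-+\eps\frac{\dot x_+}{\omega_+}v^+\Bigr).
\]
Here $x_\pm$ solves $\frac{\mathrm d}{\mathrm dt}(\rho^2\dot x_\pm)=\kappa\omega_\pm\rho^{-\alpha}x_\pm$ with $x_\pm(0)=1$ and $\dot x_\pm(0)=0$. Both $x_\pm$ and $\dot x_\pm$ are positive on $(0,T_L)$.

Introduce a new time $s$ by $\mathrm ds=\rho^{-1-\alpha/2}\mathrm dt$, and denote $s$-derivatives by primes. Since $(\rho'/\rho)^2=\rho^\alpha\dot\rho^2\le2M/\alpha$ and $\rho\to0$, the variable $s$ ranges over $[0,\infty)$. The functions $p_\pm:=x_\pm'/x_\pm\ge0$ satisfy
\[
p_\pm'=\kappa\omega_\pm-\beta p_\pm-p_\pm^2,\qquad p_\pm(0)=0,\qquad\beta:=(1-\tfrac\alpha2)\rho'/\rho .
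\]
As $\beta$ is bounded, so are $p_\pm$. The difference $p:=p_+-p_-$ obeys
\[
p'=\kappa(\omega_+-\omega_-)-(\beta+p_++p_-)\,p .
\]
It is therefore positive for $s>0$ and has a positive lower bound for $s\ge1$. Consequently $\dot x_+/\dot x_-\ge x_+/x_-\to\infty$.

It follows that $X_{ij},X_{jk},W_{ij},W_{jk}>0$ at some time $t_1<T_L$. For small $\eta>0$, the orbit is then strictly aligned of type $(i,j,k)$ at $t_1$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ordering}}

\begin{proof}[Proof of Theorem~\ref{thm:ordering}]
(1) During a phase of type $(i,j,k)$ we have $a_i>a_k$. The only possible orderings are thus $(i,j,k)$, $(j,i,k)$ and $(i,k,j)$. By Proposition~\ref{prop:phase}(2), the last two can occur only if the corresponding exchange is admissible. With Corollary~\ref{cor:phases}, every ordering on $[0,T_*)$ arises from $(1,2,3)$ by admissible exchanges, and so it appears in \eqref{eq:table}.

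(2) No exchange of $(1,2,3)$ is admissible, so $[0,T_*)$ is a single phase. The claim follows from Proposition~\ref{prop:phase}(2) and Lemma~\ref{lem:endpoint}.

(3) This is contained in Lemmas~\ref{lem:one} and~\ref{lem:two}.
\end{proof}

\section{Proof of Theorem \ref{thm:syzygy}}\label{sc:syzygy}

During a last phase one angle of the triangle increases. Because this angle is less than $\pi$, equation \eqref{eq:theta} bounds the time integral of an inverse squared side. Section~\ref{ss:integral} shows that under \eqref{eq:R} such bounds exclude collisions, and Section~\ref{ss:last} applies this to the last phase. Condition \eqref{eq:criterion} is treated in Section~\ref{ss:criterion}.

\subsection{An integral test for regularity}\label{ss:integral}
Put
\[
H(r):=\int_r^1\frac{\mathrm dx}{x^2\sqrt{\Psi(x)}} .
\]
Condition \eqref{eq:R} says that $H(r)\to\infty$ as $r\to0$.

\begin{lemma}\label{lem:test}
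Let $\varphi$ be any force law with \eqref{eq:R}. If $\int_0^{T_*}a_{\min}^{-2}\dd t<\infty$, then $T_*$ is a regular syzygy.
\end{lemma}

\begin{proof}
The function $a_{\min}$ is locally Lipschitz, and $|\dot a_{\min}|\le C\sqrt{\Psi(a_{\min})}$ almost everywhere by \eqref{eq:energy}. Hence $|\frac{\mathrm d}{\mathrm dt}H(a_{\min})|\le Ca_{\min}^{-2}$, and $H(a_{\min})$ is bounded. So $\inf a_{\min}>0$, and Lemma~\ref{lem:alternatives} applies.
\end{proof}

\subsection{The last phase}\label{ss:last}
For the rest of this section, $\varphi$ is strictly decreasing and satisfies \eqref{eq:R}, and the initial triangle is scalene.

\begin{lemma}\label{lem:last}
Let $[t_0,T_*)$ be a last phase of type $(i,j,k)$.
\begin{enumerate}
\item $\int_0^{T_*}a_j^{-2}\dd t<\infty$.
\item If $f_{ij}>0$ on $(t_0,T_*)$, then $T_*$ is a regular syzygy. This is the case if $m_i\le m_j$.
\item If $T_*$ is a regular syzygy, then body $i$ is in the middle and $\dot B(T_*)<0$.
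\end{enumerate}
\end{lemma}

\begin{proof}
On $[t_0,T_*)$ both terms of \eqref{eq:theta} are nonnegative. Since $\theta_i<\pi$, both are integrable. By Proposition~\ref{prop:phase}(1), $w_{ik}\ge c$ near $T_*$, which gives (1).

If $f_{ij}>0$ on $(t_0,T_*)$, then also $w_{ij}\ge c$ near $T_*$, and $a_k^{-2}$ is integrable. Since $a_i>a_k$, we have $a_{\min}=\min\{a_j,a_k\}$. Now (2) follows from Lemma~\ref{lem:test} and Proposition~\ref{prop:phase}(2).

At a regular syzygy each angle tends to $0$ or $\pi$. Near $T_*$ we have $\dot\theta_i\ge c$, so $\theta_i\to\pi$. Differentiating $B=a_ja_k\sin\theta_i$ then gives $\dot B(T_*)<0$.
\end{proof}

When $m_i>m_j$, the side $a_k$ may shrink to zero. The next lemma shows that the other two sides cannot. The energy bound alone does not suffice for this, since it is dominated by the closest pair.

\begin{lemma}\label{lem:notriple}
On a last phase $[t_0,T_*)$ of type $(i,j,k)$, we have $\inf a_j>0$.
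\end{lemma}

\begin{proof}
The angle $\theta_k$ is acute, because $a_k<a_i$. From $Mq_k=m_i(q_k-q_i)+m_j(q_k-q_j)$ we get
\[
\frac{m_i}Ma_j\le|q_k|\le\max\{a_i,a_j\}.
\]
Put
\[
\zeta:=\tfrac12|q_k|,\qquad\ell:=\min\{a_j,\zeta\},\qquad b(t):=\min_{[t_0,t]}\ell .
\]
Then $ca_j\le\ell\le a_j$. We distinguish two kinds of times.

At times of the \emph{first kind}, $a_j\le a_k$. Then $a_{\min}=a_j\ge b$, and by \eqref{eq:energy} all speeds are at most $C\sqrt{\Psi(b)}$.

At times of the \emph{second kind}, $a_j>a_k$. Then $a_k$ is the shortest side, so $\max\{a_i,a_j\}<2\min\{a_i,a_j\}$. Hence $\zeta<a_i,a_j\le C\zeta$, and in particular $\ell=\zeta$. Since $\varphi$ is decreasing,
\begin{equation}\label{eq:zeta}
\ddot\zeta\ge-\tfrac12|\ddot q_k|\ge-C\zeta\varphi(\zeta).
\end{equation}
Let $t>t_0$ be of the second kind with $\dot\zeta(t)<0$. Let $t'\ge t_0$ be minimal such that all times in $(t',t]$ have these two properties. Then $t'=t_0$, or $\dot\zeta(t')=0$, or $t'$ is of the first kind. In each case $\dot\zeta(t')^2\le C\Psi(b(t'))\le C\Psi(b(t))$. Multiplying \eqref{eq:zeta} by $2\dot\zeta<0$ and integrating gives
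\[
\dot\zeta(t)^2\le\dot\zeta(t')^2+C\int_{\zeta(t)}^{\zeta(t')}x\varphi(x)\dd x\le C\,\Psi(b(t)),
\]
where we used that $\zeta$ is bounded and $\zeta(t)\ge b(t)$.

Thus $-\dot\ell\le C\sqrt{\Psi(b)}$ at almost every time of either kind. The function $b$ is locally Lipschitz. At almost every time, either $\dot b=0$, or $b=\ell$ and $\dot b=\dot\ell$. Therefore
\[
\frac{\mathrm d}{\mathrm dt}H(b)\le C\ell^{-2}\le Ca_j^{-2}
\]
almost everywhere. By Lemma~\ref{lem:last}(1), $H(b)$ is bounded above. Now \eqref{eq:R} gives $\inf b>0$.
\end{proof}

\subsection{An invariant inequality}\label{ss:criterion}
The next lemma uses the feedback argument of \cite{LOSQ}, with the midpoint of a side replaced by the center of mass of its endpoints.

\begin{lemma}\label{lem:delta}
Let $m_i>m_j$. If $f_{ij}\ge\delta_{ij}a_k^2$ at $t=0$, then this inequality holds on $[0,T_*)$.
\end{lemma}

\begin{proof}
After relabeling and reflecting, we may take $(i,j,k)=(1,2,3)$. By Lemma~\ref{lem:jacobi}, the inequality is equivalent to $\chi\ge\pi/2$. As long as $f_{12}\ge0$, we have $w_{12}\ge0$ and hence $\dot\chi\ge0$. At a first zero of $f_{12}$ we would thus have $f_{12}\ge\delta_{12}a_3^2>0$. So there is no zero, and $\chi$ is nondecreasing on $[0,T_*)$.
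\end{proof}

\subsection{Proof of Theorem~\ref{thm:syzygy}}

\begin{proof}[Proof of Theorem~\ref{thm:syzygy}]
(1) By Corollary~\ref{cor:phases} there is a last phase whose type $(i,j,k)$ appears in \eqref{eq:table}. If $T_*$ is regular, the middle body is $i$ by Lemma~\ref{lem:last}(3). The table allows $i=2$ only for $m_1>m_2$, and $i=3$ only for $m_1>m_3>m_2$.

Suppose that $T_*$ is not regular. By Lemmas~\ref{lem:alternatives} and~\ref{lem:notriple} and the inequality $a_i>a_k$, there is a binary collision with $a_k\to0$. So bodies $i$ and $j$ collide, and $m_i>m_j$ by Lemma~\ref{lem:last}(2). In \eqref{eq:table} this leaves only $(1,2,3)$ with $m_1>m_2$, and $(1,3,2)$ with $m_1>m_3>m_2$.

(2) We claim that $f_{12}>0$ and $f_{13}>0$ on $[0,T_*)$.

If $m_1\le m_2$, the only possible types of phases are $(1,2,3)$ and $(1,3,2)$, the latter with $m_1<m_3$. The claim then follows from Proposition~\ref{prop:phase}(1) and (2).

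If $m_1>m_2$, Lemma~\ref{lem:delta} gives $f_{12}>0$. Hence there is no phase of type $(2,1,3)$ or $(2,3,1)$. If $m_1>m_3>m_2$, then at $t=0$
\[
f_{13}=f_{12}+f_{23}\ge\delta_{12}(a_3^2+f_{23})=\delta_{12}a_2^2\ge\delta_{13}a_2^2,
\]
and Lemma~\ref{lem:delta} gives $f_{13}>0$. Otherwise the only possible types are $(1,2,3)$ and $(1,3,2)$, the latter with $m_1\le m_3$. Then $f_{13}>0$ again follows from Proposition~\ref{prop:phase}.

By the claim, the last phase has a type $(1,j,k)$, and $f_{1j}>0$. Lemma~\ref{lem:last} shows that $T_*$ is regular with middle body $1$. At this time $a_1=a_2+a_3$.

(3) Let $m_1>m_2$, and apply Corollary~\ref{cor:phases} to the orbit of Lemma~\ref{lem:one} that becomes aligned of type $(2,1,3)$. It has a last phase of type $(2,1,3)$ or $(2,3,1)$. In both cases the first mass is smaller than the second. By Lemma~\ref{lem:last}, $T_*$ is regular with middle body $2$. In the same way, for $m_1>m_3>m_2$ and $0<\alpha\le2$, the orbit of Lemma~\ref{lem:two} with type $(3,1,2)$ has middle body $3$.

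It remains to find a collision when $m_1>m_2$. The initial side lengths range over the connected set $\{a_2+a_3>a_1>a_2>a_3\}$. Let $\mathcal R_i$ be the subset leading to a regular syzygy with middle body $i$. Each $\mathcal R_i$ is open, by continuous dependence and $\dot B(T_*)<0$. These sets are disjoint. We have just shown that $\mathcal R_2$ is nonempty, and $\mathcal R_1$ is nonempty by (2). So some initial triangle lies in no $\mathcal R_i$. By (1) it leads to a binary collision.
\end{proof}

\begin{remark}[The constant in \eqref{eq:criterion}]
Consider the $\alpha$-potential with $\alpha>-2$, and let $m_1>m_2$. If $\delta_{12}$ is replaced by any $\delta\in(0,\delta_{12})$, then $a_1$ need not remain the longest side.

To see this, start with $a_3=1$, $f_{12}=\delta$ and $|z|=R$, and let $R\to\infty$. Let $a(t)$ be the distance in the free fall of bodies $1$ and $2$ alone. Fix a time $t_1$ before their collision with $\delta_{12}a(t_1)<\delta_{12}-\delta$. On $[0,t_1]$ we have
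\[
\ddot r_3=-m_{12}\varphi(a_3)r_3+O(R^{-\alpha-2}),\qquad\ddot z=O(R^{-\alpha-1}).
\]
Hence $a_3\to a$ and $|z|/R\to1$ uniformly. Put $y:=-2R\cos\chi$, so that $y(0)=\delta-\delta_{12}$. Lemma~\ref{lem:jacobi} and \eqref{eq:w} give $|\dot y|\le CR|w_{12}|$ and $|\dot w_{12}|\le CR^{-\alpha-3}(1+|y|)$, with $C$ independent of $R$. Therefore $y\to\delta-\delta_{12}$ uniformly. In particular $t_1<T_*$ for large $R$, and
\[
f_{12}(t_1)\to a(t_1)\bigl(\delta_{12}a(t_1)+\delta-\delta_{12}\bigr)<0 .
\]
\end{remark}

\section{Proof of Theorem \ref{thm:forces}}\label{sc:forces}

\subsection{Failure of the integral condition}
If \eqref{eq:R} fails, a close pair collapses before it has turned through an appreciable angle.

\begin{proof}[Proof of Theorem~\ref{thm:forces}(1)]
Since $\Psi$ is nonincreasing,
\[
\frac1{2r\sqrt{\Psi(r)}}\le\int_r^{2r}\frac{\mathrm dx}{x^2\sqrt{\Psi(x)}}\longrightarrow0\qquad(r\to0).
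\]
Thus $r^2\Psi(r)\to\infty$, and in particular $\varphi(r)\to\infty$. Moreover the open set of all $\eps>0$ with
\begin{equation}\label{eq:doubling}
\Psi(\eps/2)>2\Psi(\eps)
\end{equation}
accumulates at $0$, since otherwise $\Psi(r)=O(1/r)$.

For small $\eps$ with \eqref{eq:doubling}, take
\[
a_3(0)=\eps,\qquad1<|z(0)|<2,\qquad\tfrac{2\pi}3<\chi(0)<\tfrac{3\pi}4 .
\]
These triangles form an open set. They satisfy \eqref{eq:initial} and \eqref{eq:criterion} by Lemma~\ref{lem:jacobi}. All constants below are uniform on this set.

Write $a:=a_3$. For small $\eps$ we have $\ddot a(0)<0$. Let $t_1\le\min\{1,T_*\}$ be maximal such that $\dot a<0$ and $\frac12<|z|<3$ on $(0,t_1)$. The map $x\mapsto\varphi(|x|)x$ is $C^1$ away from the origin, so on this interval
\[
\ddot r_3=-m_{12}\varphi(a)r_3+O(a),\qquad\ddot z=O(1).
\]
Hence $|\dot K_3|\le Ca^2$ and $|K_3|\le C\eps^2$. It follows that
\[
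\ddot a=-m_{12}a\varphi(a)+K_3^2a^{-3}+O(a)\le-m_{12}a\varphi(a)+C\eps^4a^{-3}.
\]
Multiplying by $2\dot a$ and integrating gives
\[
\dot a^2\ge2\int_a^\eps\bigl(m_{12}x\varphi(x)-C\eps^4x^{-3}\bigr)\dd x .
\]
For $x\ge\eps/2$ the integrand is at least $(m_{12}\varphi(\eps)-16C)x$. For $a\le\eps/2$, the right-hand side is at least $m_{12}\Psi(a)-C\eps^4a^{-2}$ by \eqref{eq:doubling}. For small $\eps$ we obtain
\begin{equation}\label{eq:adot}
\dot a^2\ge\begin{cases}\frac12m_{12}\,\varphi(\eps)(\eps^2-a^2)&\text{if }a\ge\eps/2,\\[2pt]\frac12m_{12}\,\Psi(a)&\text{if }a\le\eps/2.\end{cases}
\end{equation}
Thus $t_1\le C(\varphi(\eps)^{-1/2}+\eps)$, which tends to $0$ with $\eps$. In particular $z=z(0)+o(1)$ on $[0,t_1)$. By \eqref{eq:adot}, $\dot a$ does not return to $0$ at $t_1$. So maximality forces $t_1=T_*$.

The total angle through which $r_3$ turns is at most
\[
\int_0^{T_*}\frac{|K_3|}{a^2}\dd t\le CT_*+C\eps^2\int_0^{\eps/2}\frac{\mathrm dx}{x^2\sqrt{\Psi(x)}}=o(1).
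\]
Hence $\chi=\chi(0)+o(1)$, and $B/a_3=|z|\sin\chi$ has a positive lower bound on $[0,T_*)$. This rules out both a regular syzygy and a triple collision. Lemma~\ref{lem:alternatives} completes the proof.
\end{proof}

\subsection{Increasing force laws}

\begin{proof}[Proof of Theorem~\ref{thm:forces}(2)]
Suppose that $a_1\ge a_2\ge a_3$ on $[0,T_*)$. By \eqref{eq:w}, the functions $w_{12}$, $w_{13}$ and $w_{23}$ are nonincreasing, and they are negative for $t>0$. Then \eqref{eq:theta} gives $\dot\theta_3\ge0$ on $[0,T_*)$, and $\dot\theta_1\le-ca_3^{-2}$ near $T_*$.

As $\theta_1>0$, the function $a_{\min}^{-2}=a_3^{-2}$ is integrable. Since $\varphi$ is increasing, $\Psi$ is bounded and \eqref{eq:R} holds. By Lemma~\ref{lem:test}, $T_*$ is a regular syzygy. But $\theta_3$ is the smallest angle, so $0<\theta_3(0)\le\theta_3\le\pi/3$. Hence $B=a_1a_2\sin\theta_3$ cannot vanish at $T_*$, a contradiction.
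\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exact}]
Statement (2) implies (1) by Theorems~\ref{thm:ordering}(2) and~\ref{thm:syzygy}(2). Conversely, (1) fails for $\alpha>2$ and for $\alpha<-2$ by Theorem~\ref{thm:forces}. For $\alpha=-2$ the equations are $\ddot q_i=-Mq_i$, and $T_*$ is always a triple collision. For $-2<\alpha\le2$ and $m_2<\max\{m_1,m_3\}$, statement (1) fails by Theorem~\ref{thm:ordering}(3).
\end{proof}

\section{Proof of Theorem \ref{thm:more}}\label{sc:more}

We call the pairs $e=ij$ \emph{edges} and write $s_e:=r_{ij}^2$. Let $\succ$ be a strict total order of the edges. We read $e\succ e'$ as ``$e$ precedes $e'$'', meaning that $e$ is to be the longer edge. Suppose that the theorem fails for $\succ$. We derive a contradiction from the initial accelerations of a few simplices with many equal edges.

\subsection{Test simplices}
Call a nondegenerate simplex \emph{compatible} if $e\succ e'$ implies $s_e\ge s_{e'}$. Put $\psi(x):=\varphi(1)-\varphi(\sqrt x)$ and
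\[
h(x,y):=\psi(x)(1+x-y)+\psi(y)(1+y-x),\qquad N_{ij}:=\sum_{k\ne i,j}m_k\,h(s_{ik},s_{jk}).
\]

\begin{lemma}\label{lem:N}
If a compatible simplex has $s_e=s_{e'}=1$ and $N_e>N_{e'}$, then $e\succ e'$.
\end{lemma}

\begin{proof}
If $s_{ij}=1$, then \eqref{eq:motion} gives
\[
\ddot q_i-\ddot q_j=-M\varphi(1)(q_i-q_j)+\sum_{k\ne i,j}m_k\bigl(\psi(s_{ik})(q_i-q_k)+\psi(s_{jk})(q_k-q_j)\bigr).
\]
Taking the scalar product with $2(q_i-q_j)$ shows that $\ddot s_{ij}(0)=-2M\varphi(1)+N_{ij}$ along the brake orbit. Hence $s_e(t)>s_{e'}(t)$ at some small time $t>0$, up to which the simplex is nondegenerate. The same holds for all nearby initial simplices.

The vectors $(s_e)_e$ of nondegenerate simplices form an open set. Therefore some of these nearby simplices are ordered strictly according to $\succ$. If $e'\succ e$, their orbits would reverse two distances, contrary to our assumption.
\end{proof}

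Let $\Sigma$ be the simplex with $s_{12}=2$ and all other $s_e=1$. It exists and is nondegenerate. Indeed, twice the Gram form of the vectors $q_i-q_n$ is
\[
\Bigl(\sum_{i<n}x_i\Bigr)^2+(x_1-x_2)^2+\sum_{3\le i<n}x_i^2,
\]
which is positive definite. Fix $b<1$ so close to $1$ that $\Sigma$ and the regular simplex stay nondegenerate when some of the values $s_e=1$ are replaced by $b$. With $P:=\psi(2)>0$ and $D:=-\psi(b)>0$, the symmetric function $h$ takes the values
\begin{equation}\label{eq:h}
\begin{gathered}
h(1,1)=0,\qquad h(2,1)=h(2,2)=2P,\qquad h(1,b)=-bD,\\
h(2,b)=2P+(1-b)(P+D).
\end{gathered}
\end{equation}

\subsection{Proof of Theorem~\ref{thm:more}}

\begin{proof}[Proof of Theorem~\ref{thm:more}]
Label the bodies so that $12$ is the first edge. Then $\Sigma$ is compatible. For $k,\ell\ge3$ it has $N_{1k}=2Pm_2$, $N_{2k}=2Pm_1$ and $N_{k\ell}=0$. Lemma~\ref{lem:N} gives:
\begin{itemize}
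\item[(a)] Every edge adjacent to $12$ precedes every edge disjoint from $12$.
\item[(b)] If $m_2>m_1$, then $1k\succ2\ell$ for all $k,\ell\ge3$. If $m_1>m_2$, the reverse holds.
\end{itemize}
By (a) the last edge is disjoint from $12$, and we label it $34$. The simplex with $s_{34}=b$ and all other $s_e=1$ is compatible. For $k,\ell\notin\{3,4\}$ it has $N_{3k}=-bDm_4$, $N_{4k}=-bDm_3$ and $N_{k\ell}=0$. Hence:
\begin{itemize}
\item[(c)] Every edge disjoint from $34$ precedes every edge adjacent to $34$.
\item[(d)] If $m_3>m_4$, then $3k\succ4\ell$ for all $k,\ell\notin\{3,4\}$.
\end{itemize}
For $n\ge6$, statements (a) and (c) give the contradiction $13\succ56\succ13$. So let $n\in\{4,5\}$.

\emph{Case $m_3\ne m_4$.} We may assume $m_3>m_4$. For $n=5$, statement (d) gives $35\succ14$, contrary to (a). For $n=4$, both $13$ and $23$ precede both $14$ and $24$. By (b) this forces $m_1=m_2$. Interchanging $1$ and $2$ if necessary, we may assume that $13$ is the second edge.

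Consider the tetrahedron with $s_{12}=s_{13}=2$ and all other $s_e=1$. It consists of an equilateral triangle $234$ and a unit edge $14$ perpendicular to it, so it is nondegenerate and compatible. By \eqref{eq:h},
\[
N_{14}=2P(m_2+m_3)>2Pm_1=N_{23}.
\]
Thus $14\succ23$, a contradiction.

\emph{Case $m_3=m_4$.} After relabeling within $\{1,2\}$ and within $\{3,4\}$, we may assume that $24$ is the last of the edges $13,14,23,24$. By (a) and (c), the edges after $24$ are exactly those contained in $\{3,\dots,n\}$. Put $s_e=b$ for these edges and for $e=24$. Put $s_{12}=x\in\{1,2\}$, and $s_e=1$ for all other edges. Both simplices are compatible, and
\[
N_{14}-N_{13}=m_2\bigl(h(x,b)-h(x,1)\bigr).
\]
By \eqref{eq:h} this is negative for $x=1$ and positive for $x=2$. Lemma~\ref{lem:N} gives both $13\succ14$ and $14\succ13$, a contradiction.
\end{proof}

\section{Outlook}\label{sc:outlook}

\subsection{The Pythagorean problem}
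In \textsc{Burrau}'s problem \cite{Bur}, the masses $(m_1,m_2,m_3)=(5,4,3)$ fall under Newtonian gravity from the triangle $(a_1,a_2,a_3)=(5,4,3)$. Condition \eqref{eq:criterion} holds, so the first syzygy is regular and the mass $5$ lies in the middle. Since $f_{12}>0$ and $m_3<m_2$, there is only one phase. By Proposition~\ref{prop:phase} and Lemma~\ref{lem:endpoint}, the full ordering persists on $[0,T_*]$.

\subsection{Remaining questions}
Corollary~\ref{cor:phases} bounds the number of sign changes of the rotation variables. It does not bound the number of isosceles instants, since an admissible exchange of two sides may be undone within a phase. We do not know whether this number is uniformly bounded for Newtonian gravity. For $-2<\alpha\le0$, we have not decided whether the last two entries of \eqref{eq:table} occur. Finally, Theorem~\ref{thm:more} concerns simplices. For $n\ge4$ bodies in the plane, the mutual distances satisfy algebraic relations, and the test configurations of Section~\ref{sc:more} are not available.

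\end{document}
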